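\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}
\newtheorem{problem}[theo]{Problem}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bin}{\textup{Bin}}

\title{Tur\'an Densities of Hypergraph Books of Large Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r$-uniform book with $p$ pages, $B_{r,p}$, consists of $p$ edges through a common set of $r-1$ vertices and one further edge which avoids this set and meets every page. This family includes the triangle, the generalized triangles ($p=2$) and the obstructions to having independent neighborhoods ($p=r$). For large $r$, the Tur\'an density $\pi(B_{r,p})$ was known asymptotically at these two ends of the range.

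We determine both $\pi(B_{r,p})$ and $1-\pi(B_{r,p})$ up to a factor $1+o(1)$, as $r\to\infty$, for every number of pages. For instance, if $p=o(\log r)$, then
\[
\pi(B_{r,p})=(1+o(1))\left(\frac{p!}{(p-1)\,e\,r^p}\right)^{1/(p-1)},
\]
and if $p/r\to\theta\in(0,1)$, then $\pi(B_{r,p})=p/r-(1+o(1))\sqrt{\theta(1-\theta)(\log r)/r}$. For the upper bounds, we view the neighborhoods in an optimally weighted hypergraph as a fractional partition of its vertex set, and we prove a version of Finner's inequality for monotone functions of multinomial counts.
\end{abstract}

\section{Introduction}
Let $F$ be an $r$-uniform hypergraph, or \emph{$r$-graph}. We write $\textup{ex}(n,F)$ for the largest size of an $r$-graph on $n$ vertices with no copy of $F$, and
\[
\pi(F)=\lim_{n\to\infty}\frac{\textup{ex}(n,F)}{\binom nr}
\]
for the \emph{Tur\'an density} of $F$. By Mantel's theorem, the triangle has Tur\'an density $1/2$. Several of the hypergraphs whose Tur\'an density is known belong to one family of extensions of the triangle.

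Let $2\leq p\leq r$. Take disjoint sets $S$ and $W$ with $|S|=r-1$ and $|W|=r$, and distinct vertices $v_1,\ldots,v_p\in W$. The \emph{$r$-book with $p$ pages}, denoted by $B_{r,p}$, is the $r$-graph with edges
\[
S\cup\{v_1\},\ \ldots,\ S\cup\{v_p\}\quad\text{and}\quad W.
\]
Thus $B_{2,2}$ is the triangle, while $B_{3,2}$ and $B_{3,3}$ are the $3$-graphs usually called $F_5$ and $F_{3,2}$. The following question was studied by F\"uredi, Pikhurko and Simonovits~\cite{FPSbooks}; see also Keevash's survey~\cite{Keevash}.

\begin{ques}\label{mainques}
What is the Tur\'an density of the $r$-book with $p$ pages?
\end{ques}

The book $B_{r,2}$ is the \emph{generalized triangle}. Its study began with Bollob\'as' theorem on cancellative triple systems~\cite{Bollobas}. Its Tur\'an density was found by Frankl and F\"uredi~\cite{FF83,FF89} for $r=3,5,6$ and by Sidorenko~\cite{Sidorenko87} for $r=4$; see \cite{Pikhurko,NY} for the corresponding exact results. The asymptotic formula $\pi(B_{r,2})=(2/e+o(1))r^{-2}$ also goes back to Frankl and F\"uredi~\cite{FF89}.

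At the other end, an $r$-graph is $B_{r,r}$-free exactly when the neighborhood of every $(r-1)$-set is independent. Here the cases $r=3$ and $r=4$ were solved by F\"uredi, Pikhurko and Simonovits~\cite{FPS03} and by F\"uredi, Mubayi and Pikhurko~\cite{FMP}. For large $r$, Bohman, Frieze, Mubayi and Pikhurko~\cite{BFMP} proved that
\begin{align}\label{eq:BFMP}
\pi(B_{r,r})=1-\frac{2\log r}{r}+\Theta\left(\frac{\log\log r}{r}\right).
\end{align}
Less is known in between. F\"uredi, Pikhurko and Simonovits~\cite{FPSbooks} showed that $\pi(B_{4,3})=3/8$, and we are not aware of another exact value, or of an asymptotic formula, with $2<p<r$. Table~\ref{tab:known} lists the known values for $r\geq3$.

\begin{table}[ht]
\centering
\def\arraystretch{1.3}
\begin{tabular}{|l||c|c|c|c|c|c|c|}
\hline
$(r,p)$ & $(3,2)$ & $(4,2)$ & $(5,2)$ & $(6,2)$ & $(3,3)$ & $(4,3)$ & $(4,4)$\\
\hline\hline
$\pi(B_{r,p})$ & $2/9$ & $3/32$ & $720/11^4$ & $55/12^3$ & $4/9$ & $3/8$ & $1/2$\\
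Reference & \cite{FF83} & \cite{Sidorenko87} & \cite{FF89} & \cite{FF89} & \cite{FPS03} & \cite{FPSbooks} & \cite{FMP}\\
\hline
\end{tabular}
\caption{Books with known Tur\'an density.}\label{tab:known}
\end{table}

We answer Question~\ref{mainques} asymptotically in the uniformity, for all numbers of pages. In what follows $p=p(r)$ may depend on $r$, asymptotic notation refers to $r\to\infty$, and logarithms are natural. Our first theorem deals with few pages.

\begin{theo}\label{few}
Let $2\leq p=o(\log r)$. Then,
\[
\pi(B_{r,p})=(1+o(1))\left(\frac{p!}{(p-1)\,e\,r^p}\right)^{1/(p-1)}.
\]
\end{theo}

For example, the book with three pages has Tur\'an density $(\sqrt{3/e}+o(1))r^{-3/2}$. When there are at least logarithmically many pages, the density has order $p/r$, and we also determine its distance from $p/r$. For $2\leq p\leq r-1$ and $0<u\leq p/r$, set
\begin{align}\label{eq:phi}
\varphi(u)=p\log\frac{p}{ru}+(r-p)\log\frac{r-p}{r(1-u)}
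\qquad\text{and}\qquad
\Lambda=\log\frac{r^{5/2}}{p^{1/2}(r-p)^{3/2}}.
\end{align}
The function $\varphi$ is convex and strictly decreases from $\infty$ to $0$. Denote by $\xi=\xi(r,p)$ the unique solution of $\varphi(\xi)=\Lambda$ in $(0,p/r)$.

\begin{theo}\label{many}
Let $c>0$ be fixed and $c\log r\leq p\leq r-1$. Then,
\[
\frac pr-\pi(B_{r,p})=(1+o(1))\left(\frac pr-\xi\right).
\]
Furthermore, $\pi(B_{r,p})=(1+o(1))\xi$ and $1-\pi(B_{r,p})=(1+o(1))(1-\xi)$.
\end{theo}

Every sequence $p(r)$ has a subsequence to which Theorem~\ref{few}, Theorem~\ref{many} or \eqref{eq:BFMP} applies, so these results cover the whole range $2\leq p\leq r$. Solving for $\xi$ gives explicit formulas.

\begin{corl}\label{explicit}
Let $c>0$ be fixed and $h_c(y)=y-c-c\log(y/c)$.
\begin{itemize}
\item[(a)] If $p=(c+o(1))\log r$, then $\pi(B_{r,p})=(y+o(1))\frac{\log r}{r}$, where $0<y<c$ and $h_c(y)=1$.
\item[(b)] If $\min\{p,r-p\}/\log r\to\infty$, then
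\[
\pi(B_{r,p})=\frac pr-(1+o(1))\sqrt{\frac{2p(r-p)\Lambda}{r^3}}.
\]
\item[(c)] If $r-p=(c+o(1))\log r$, then $\pi(B_{r,p})=1-(y+o(1))\frac{\log r}{r}$, where $y>c$ and $h_c(y)=2$.
\item[(d)] If $1\leq r-p=o(\log r)$, then $\pi(B_{r,p})=1-(2+o(1))\frac{\log r}{r}$.
\end{itemize}
\end{corl}

The proofs balance two effects. The density of an $r$-graph is the proportion of $(r-1)$-sets that lie in an edge, multiplied by their average normalized codegree. Large codegrees make the first factor small, because an edge must have fewer than $p$ vertices in every neighborhood. If the distinct neighborhoods partition the vertex set, then this loss is a question about balls and bins. In general they overlap arbitrarily, and Lemma~\ref{finner} shows that the product bound for a partition remains valid.

In Section~\ref{sec:prelim} we fix notation, reduce the problem to weighted hypergraphs and prove Lemma~\ref{finner}. Section~\ref{sec:bounds} contains an upper and a lower bound valid for all $r$. From these we derive Theorem~\ref{few} in Section~\ref{sec:few}, and Theorem~\ref{many} and Corollary~\ref{explicit} in Section~\ref{sec:many}. Some open questions are collected in Section~\ref{sec:discussion}.

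\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology and notation}
Let $G$ be an $r$-graph with vertex set $V$ and let $\mu$ be a probability measure on $V$.
\begin{itemize}
\item The \emph{neighborhood} of an $(r-1)$-set $S$ is $N(S)=\{v\in V: S\cup\{v\}\in E(G)\}$.
\item For a tuple $s=(s_1,\ldots,s_{r-1})\in V^{r-1}$, we set $N(s)=N(\{s_1,\ldots,s_{r-1}\})$ if its entries are distinct, and $N(s)=\emptyset$ otherwise.
\item The \emph{weight} of $s$ is $\mu(s)=\prod_j\mu(s_j)$, and its \emph{weighted codegree} is $d(s)=\mu(N(s))$.
\item The \emph{density} of $(G,\mu)$ is $\rho(G,\mu)=\sum_s\mu(s)d(s)$. This is the probability that $r$ independent samples from $\mu$ form an edge.
\end{itemize}

\begin{defn}
An $r$-graph is \emph{$p$-scattered} if $|N(S)\cap W|\leq p-1$ for every $(r-1)$-set $S$ and every edge $W$.
\end{defn}

A $p$-scattered $r$-graph is $B_{r,p}$-free. Complete $r$-partite $r$-graphs are $p$-scattered for every $p\geq2$, so $\pi(B_{r,p})>0$.

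\subsection{Optimal weightings}
The next lemma is a standard application of the Lagrangian method, which was used for generalized triangles in \cite{FF89,Sidorenko87}.

\begin{lemma}\label{weighting}
Let $2\leq p\leq r$ and $0<\eta<\pi(B_{r,p})$. There exist a $p$-scattered $r$-graph $G$ and an everywhere positive probability measure $\mu$ on $V(G)$ such that $\rho=\rho(G,\mu)\geq\pi(B_{r,p})-\eta$ and
\begin{align}\label{eq:regular}
\sum_{s:\ v\in N(s)}\mu(s)=\rho\qquad\text{for every }v\in V(G).
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the finite family of $r$-graphs formed by $p$ distinct edges $S\cup\{v_1\},\ldots,S\cup\{v_p\}$ and an edge containing $v_1,\ldots,v_p$, which now may meet $S$. An $r$-graph is $p$-scattered if and only if it is $\mathcal F$-free. Replacing every member of a finite family by a fixed blow-up does not change the Tur\'an density; this is a consequence of supersaturation, see \cite{ES} and \cite[Section~2]{Keevash}. Doubling all vertices of any member of $\mathcal F$ creates a copy of $B_{r,p}$. Hence $\pi(B_{r,p})\leq\pi(\mathcal F)$.

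It follows that some $p$-scattered $G$ has density at least $\pi(B_{r,p})-\eta$ under the uniform measure. Choose $\mu$ maximizing $\rho(G,\mu)$ and delete the vertices of measure zero. The partial derivative of $\rho(G,\mu)$ with respect to $\mu(v)$ is $r$ times the left-hand side of \eqref{eq:regular}. By maximality, this does not depend on $v$. Finally, the $\mu$-average of the left-hand side of \eqref{eq:regular} is $\sum_s\mu(s)d(s)=\rho$.
\end{proof}

\subsection{A correlation inequality}
If the sample size $m$ in the next lemma were a Poisson random variable, then the multiplicities of different points would be independent, and the conclusion would follow from Finner's generalization of H\"older's inequality~\cite{Finner}. For fixed $m$ and disjoint sets of weight one, it follows from the negative association of the multinomial distribution~\cite{JP}. We need overlapping sets together with a fixed sample size.

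\begin{lemma}\label{finner}
Let $\mu$ be a probability measure on a finite set $V$. Let $(A_i)_{i\in I}$ be a finite family of subsets of $V$ with weights $w_i>0$ such that
\[
\sum_{i:\ v\in A_i}w_i\leq1\qquad\text{for every }v\in V.
\]
Let $X_1,\ldots,X_m$ be independent samples from $\mu$ and $Y_i=|\{j:X_j\in A_i\}|$. If the functions $f_i:\{0,\ldots,m\}\to[0,\infty)$ are all non-increasing, or are all non-decreasing, then
\[
\EE\prod_{i\in I}f_i(Y_i)^{w_i}\leq\prod_{i\in I}\big(\EE f_i(Y_i)\big)^{w_i}.
\]
\end{lemma}

\begin{proof}
By continuity, we can assume that $\mu$ and all $f_i$ are positive.

First, let $m=1$. After scaling, $f_i(0)=1$ and $f_i(1)=a_i$, where either all $a_i\leq1$ or all $a_i\geq1$. Set
\[
F(v)=\prod_{i:\ v\in A_i}a_i^{w_i},\qquad z_i=\EE f_i(Y_i)\qquad\text{and}\qquad Z=\prod_{i\in I}z_i^{w_i}.
\]
We prove $\EE_\mu F\leq Z$ by induction on $|V|$. If $|V|=1$, then equality holds. Otherwise, choose a point $v$ which minimizes $F$ in the case that all $a_i\leq1$, and which maximizes $F$ in the case that all $a_i\geq1$. Let $t=\mu(v)$, let $\mu'$ be $\mu$ conditioned on $V\setminus\{v\}$, and define $z_i'$ and $Z'$ using $\mu'$ in place of $\mu$. Write
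\[
u=\frac{F(v)}{Z'}\qquad\text{and}\qquad y=\prod_{i:\ v\notin A_i}(z_i')^{w_i}.
\]
By induction $\EE_{\mu'}F\leq Z'$, and therefore
\begin{align}\label{eq:left}
\EE_\mu F\leq\big(1+t(u-1)\big)Z'.
\end{align}
The sets containing $v$ have total weight at most one. Thus, H\"older's inequality on a two-point probability space gives
\[
\prod_{i:\ v\in A_i}\left(\frac{z_i}{z_i'}\right)^{w_i}
=\prod_{i:\ v\in A_i}\left(1-t+t\frac{a_i}{z_i'}\right)^{w_i}
\geq1-t+t\prod_{i:\ v\in A_i}\left(\frac{a_i}{z_i'}\right)^{w_i}=1-t+tuy.
\]
If $v\notin A_i$, then $z_i/z_i'=1-t+t/z_i'\geq(z_i')^{-t}$ by the weighted AM--GM inequality. Multiplying these estimates and using $1-t+ty\geq y^t$, we get
\begin{align}\label{eq:right}
\frac{Z}{Z'}\geq(1-t+tuy)\,y^{-t}\geq1+t(u-1)\,y^{1-t}.
\end{align}
By \eqref{eq:left} and \eqref{eq:right}, we are done whenever $(u-1)(y-1)\geq0$. If all $a_i\leq1$, then $y\leq1$, and $u\leq1$ because $F(v)\leq\EE_{\mu'}F\leq Z'$. If all $a_i\geq1$, then $y\geq1$, so only the case $u<1$ is left. In that case, the first inequality in \eqref{eq:right} and AM--GM give $Z/Z'\geq(uy)^ty^{-t}=u^t\geq u$. Hence $Z\geq F(v)\geq\EE_\mu F$. This completes the case $m=1$.

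Now, let $m>1$ and $Y_i'=|\{j<m:X_j\in A_i\}|$. Condition on $X_1,\ldots,X_{m-1}$ and apply the case of one sample to $X_m$. This yields
\[
\EE\prod_{i\in I}f_i(Y_i)^{w_i}\leq\EE\prod_{i\in I}\tilde f_i(Y_i')^{w_i},
\qquad\text{where}\quad\tilde f_i(k)=(1-\mu(A_i))f_i(k)+\mu(A_i)f_i(k+1).
\]
The functions $\tilde f_i$ are monotone in the same direction as the $f_i$, and $\EE\tilde f_i(Y_i')=\EE f_i(Y_i)$. The lemma follows by induction on $m$.
\end{proof}

The common direction of monotonicity is needed. For one uniform sample from $\{1,2\}$, the choice $A_i=\{i\}$, $w_i=1$, $f_1(k)=k$ and $f_2(k)=1-k$ makes the two sides $1/2$ and $1/4$.

\subsection{Binomial estimates}
For $2\leq p\leq r-1$, define
\[
T(u)=\PP\big(\Bin(r-1,u)\geq p\big).
\]
Then $T(0)=0$ and
\begin{align}\label{eq:Tprime}
T'(u)=\frac{p(r-p)}{r}\binom rp u^{p-1}(1-u)^{r-p-1}.
\end{align}
This derivative increases on $[0,(p-1)/(r-2)]$, so $T$ is convex on $[0,(p-1)/r]$. For $0<u\leq p/r$, we have
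\begin{align}\label{eq:chernoff}
\frac{e^{-\varphi(u)}}{\sqrt{8p(r-p)/r}}\leq\binom rp u^p(1-u)^{r-p}\leq\PP\big(\Bin(r,u)\geq p\big)\leq e^{-\varphi(u)}.
\end{align}
The first inequality is the usual entropy bound on a binomial coefficient \cite[Chapter~10, Lemma~7]{MS}, and the last one is Chernoff's bound. We also use Bernstein's inequality: for a binomial random variable $Y$ and $t>0$,
\begin{align}\label{eq:bernstein}
\PP\big(|Y-\EE Y|\geq t\big)\leq2\exp\left(-\frac{t^2}{2\,\textup{Var}(Y)+2t/3}\right).
\end{align}

\section{General Bounds}\label{sec:bounds}

\subsection{Upper bound}
The first inequality below is the one we use when the density is bounded away from one. The second is needed when the density is close to one.

\begin{lemma}\label{upper}
Let $2\leq p\leq r-1$ and $\pi=\pi(B_{r,p})$. There exists a number $x$ with $\pi\leq x\leq(p-1)/r$ such that
\begin{align}\label{eq:upper1}
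\pi\leq x\exp\left(-\frac{T(x)}{x}\right)
\end{align}
and
\begin{align}\label{eq:upper2}
\pi+\frac{\pi^2\,T(x)}{1-\pi}\leq x.
\end{align}
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and take $G$, $\mu$ and $\rho$ from Lemma~\ref{weighting}. Write $V=V(G)$.

Sample $r$ vertices independently from $\mu$ and condition on their forming an edge. By \eqref{eq:regular}, each of them still has distribution $\mu$. For any $s\in V^{r-1}$, the expected number of them in $N(s)$ is therefore $rd(s)$. As $G$ is $p$-scattered, we conclude that $d(s)\leq(p-1)/r$.

Let $X=(X_1,\ldots,X_{r-1})$ consist of independent samples from $\mu$, and set
\[
q=\PP\big(N(X)\neq\emptyset\big)\qquad\text{and}\qquad x=\frac\rho q=\EE\big(d(X)\mid N(X)\neq\emptyset\big).
\]
Then $\rho\leq x\leq(p-1)/r$ and $\rho\leq q$. By the convexity of $T$,
\begin{align}\label{eq:jensen}
\sum_s\mu(s)\,T(d(s))\geq q\,T(x).
\end{align}
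For $s\in V^{r-1}$, let $Y_s=|\{j:X_j\in N(s)\}|$, so that $\PP(Y_s\geq p)=T(d(s))$. If $N(X)\neq\emptyset$, then the entries of $X$ are distinct vertices of one edge. Hence
\begin{align}\label{eq:shadow}
q\leq\PP\big(Y_s\leq p-1\text{ for all }s\in V^{r-1}\big).
\end{align}
We bound this probability in two ways.

By \eqref{eq:regular}, the sets $N(s)$ with weights $\mu(s)/\rho$ cover every vertex with total weight one. Apply Lemma~\ref{finner} with every $f_s$ equal to the indicator function of $\{0,\ldots,p-1\}$. Together with \eqref{eq:jensen} and \eqref{eq:shadow}, this gives
\[
q\leq\prod_s\big(1-T(d(s))\big)^{\mu(s)/\rho}\leq\exp\left(-\frac{q\,T(x)}{\rho}\right)=\exp\left(-\frac{T(x)}x\right).
\]
Since $\rho=qx$, inequality \eqref{eq:upper1} holds with $\rho$ in place of $\pi$.

The complements $V\setminus N(s)$ with weights $\mu(s)/(1-\rho)$ also cover every vertex with total weight one. The event $Y_s\leq p-1$ says that at least $r-p$ entries of $X$ lie in $V\setminus N(s)$. Thus, the non-decreasing case of Lemma~\ref{finner} gives
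\[
q\leq\prod_s\big(1-T(d(s))\big)^{\mu(s)/(1-\rho)}\leq\exp\left(-\frac{q\,T(x)}{1-\rho}\right).
\]
Therefore,
\[
x=\frac\rho q\geq\rho\left(1+\frac{q\,T(x)}{1-\rho}\right)\geq\rho+\frac{\rho^2\,T(x)}{1-\rho},
\]
which is \eqref{eq:upper2} with $\rho$ in place of $\pi$.

Both inequalities remain true when $\rho$ is decreased to $\pi-\eta$. Letting $\eta\to0$ along a sequence for which $x$ converges completes the proof.
\end{proof}

\subsection{Lower bound}
Our construction restricts the sum of the vertex labels in an edge. This idea is familiar from the codes of Graham and Sloane~\cite{GS}, and it underlies the constructions for $p=2$ and $p=r$ in \cite{FF89,BFMP}. We allow an interval of sums, so that the neighborhoods can have any prescribed density. A different circular construction was used by Sidorenko~\cite{SidorenkoCirc} for $r$-graphs on $r+1$ vertices.

An \emph{interval of length $a$} in $\mathbb Z_M$ is a set of $a$ cyclically consecutive residues. Call a sequence of elements of $\mathbb Z_M$ \emph{$a$-admissible} if every interval of length $a$ contains at most $p-1$ of its terms, counted with multiplicity. Denote by $Q(M,a)$ the probability that a uniformly random sequence of length $r$ is $a$-admissible.

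\begin{lemma}\label{lower}
Let $2\leq p\leq r$ and $1\leq a\leq M$ be integers. Then,
\[
\pi(B_{r,p})\geq\frac aM\,Q(M,a).
\]
\end{lemma}

\begin{proof}
Label $n$ vertices with elements of $\mathbb Z_M$, using the labels as equally as possible. For $b\in\mathbb Z_M$, let $G_b$ consist of the $r$-sets whose labels are $a$-admissible and have their sum in $\{b,b+1,\ldots,b+a-1\}$. The labels in any neighborhood of $G_b$ lie in one interval of length $a$. Since all edges have $a$-admissible labels, $G_b$ is $p$-scattered and hence $B_{r,p}$-free.

As $n\to\infty$, the proportion of $r$-sets with $a$-admissible labels tends to $Q(M,a)$. Each such set is an edge of exactly $a$ of the $M$ hypergraphs $G_b$. The densest of them gives the claimed bound.
\end{proof}

\section{Proof of Theorem~\ref{few}}\label{sec:few}
Let $2\leq p=o(\log r)$ and write
\[
\pi=\pi(B_{r,p}),\qquad k=p-1\qquad\text{and}\qquad x_0=\left(\frac{p!}{k\,r^p}\right)^{1/k}.
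\]
We have to show that $\pi=(1+o(1))e^{-1/k}x_0$. As $p!\leq p^k$ and $k=o(\log r)$,
\begin{align}\label{eq:x0}
rx_0\leq p\,r^{-1/k}=o(k).
\end{align}

\begin{proof}[Proof of Theorem~\ref{few}]
For the upper bound, take $x$ from Lemma~\ref{upper} and write $x=tx_0$. Since $x\leq k/r$ and $p^2=o(r)$, we have
\begin{align}\label{eq:Tsmall}
\frac{T(x)}x\geq\binom{r-1}{p}x^{k}(1-x)^r\geq(1-o(1))\frac{r^px^k}{p!}e^{-rx}=(1-o(1))\frac{t^k}{k}e^{-rx}.
\end{align}

\medskip\noindent
Case 1: $t\geq40$.

Using $rx\leq k$ and $(t/e)^{k-1}\geq k$ in \eqref{eq:Tsmall}, we get $T(x)/x\geq(t/e)^k/(2k)\geq t/(2e)$ for large $r$. By \eqref{eq:upper1},
\[
\frac{\pi}{x_0}\leq te^{-t/(2e)}\leq40e^{-7}<e^{-1}\leq e^{-1/k}.
\]

\medskip\noindent
Case 2: $t<40$.

Now $rx=o(k)$ by \eqref{eq:x0}. Hence \eqref{eq:Tsmall} gives $T(x)/x\geq(\gamma t)^k/k$ for some $\gamma=1-o(1)$. The function $y\mapsto y\exp(-y^k/k)$ on $[0,\infty)$ is largest at $y=1$. Thus, by \eqref{eq:upper1},
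\[
\frac\pi{x_0}\leq t\exp\left(-\frac{(\gamma t)^k}{k}\right)\leq\frac{e^{-1/k}}{\gamma}=(1+o(1))e^{-1/k}.
\]

\medskip
For the lower bound, apply Lemma~\ref{lower} with $a=1$ and $M=\lceil1/x_0\rceil=(1+o(1))/x_0$. Let $L$ be a Poisson random variable with mean $\lambda=r+r^{2/3}$, and consider a uniformly random sequence of length $L$ in $\mathbb Z_M$. The multiplicities of the $M$ residues are independent Poisson variables with mean $\lambda/M$. Each of them is at least $p$ with probability at most $\delta=(\lambda/M)^p/p!$, and
\[
M\delta\leq\left(\frac\lambda r\right)^p\frac{r^px_0^k}{p!}=\frac{1+o(1)}k.
\]
A subsequence of an admissible sequence is admissible, and $\PP(L<r)=o(1)$ by Chebyshev's inequality. Therefore,
\[
Q(M,1)\geq(1-\delta)^M-\PP(L<r)\geq e^{-1/k}-o(1).
\]
We conclude that $\pi\geq Q(M,1)/M\geq(1-o(1))e^{-1/k}x_0$.
\end{proof}

\section{Proof of Theorem~\ref{many}}\label{sec:many}
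Let $c\log r\leq p\leq r-1$. In this section we write
\[
\pi=\pi(B_{r,p}),\qquad\theta=\frac pr,\qquad\sigma=\sqrt{r\theta(1-\theta)}\qquad\text{and}\qquad g=\theta-\xi.
\]
Our goal is to prove that $\pi=\xi+o(g)$. Fix $\varepsilon\in(0,1/4)$ sufficiently small in terms of $c$. Implicit constants may depend on $c$ and $\varepsilon$. Since $1/2\leq\sigma^2\leq r/4$ and $1-\theta\geq1/r$, the definition \eqref{eq:phi} gives
\begin{align}\label{eq:Lambda}
e^{-\Lambda}=\frac{\sigma(1-\theta)}{r}\qquad\text{and}\qquad\frac12\log r\leq\Lambda\leq3\log r.
\end{align}
We begin by locating $\xi$.

\begin{claim}\label{location}
The following statements hold.
\begin{itemize}
\item[(a)] $\xi=\Omega(\theta)$. In particular, $g=O(\xi)$.
\item[(b)] $rg=\Omega(\sigma\sqrt{\log r})$ and $rg\leq2\Lambda+\sigma\sqrt{2\Lambda}$.
\item[(c)] $1-\xi=O((1-\theta)\log r)$.
\item[(d)] If $\sigma^2/\log r\to\infty$, then $rg=o(\sigma^2)$ and $(rg)^2=(2+o(1))\sigma^2\Lambda$.
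\end{itemize}
\end{claim}

\begin{proof}
We have $(r-p)\log\frac{1-\xi}{1-\theta}\leq(r-p)\frac{g}{1-\theta}=rg\leq p$. Thus $\Lambda=\varphi(\xi)\geq p\log(\theta/\xi)-p$, and so $\log(\theta/\xi)\leq1+3/c$. This proves (a).

Differentiating $\varphi$ shows that
\begin{align}\label{eq:integral}
\Lambda=r^2\int_\xi^\theta\frac{\theta-u}{ru(1-u)}\,du.
\end{align}
For $u\in[\xi,\theta]$, part (a) gives $ru(1-u)\geq r\xi(1-\theta)=\Omega(\sigma^2)$. Hence $\Lambda=O((rg)^2/\sigma^2)$, which is the first half of (b). For the same $u$ we have
\begin{align}\label{eq:variance}
|ru(1-u)-\sigma^2|\leq rg.
\end{align}
By \eqref{eq:integral} and \eqref{eq:variance}, $(rg)^2\leq2\Lambda(\sigma^2+rg)$. Solving this quadratic inequality gives the second half of (b).

Since $\sigma\leq r-p$ and $r-p\geq1$, part (b) implies $r(1-\xi)=r-p+rg=O((r-p)\log r)$, proving (c). Finally, if $\sigma^2/\log r\to\infty$, then $rg=o(\sigma^2)$ by (b), and the rest of (d) follows from \eqref{eq:integral} and \eqref{eq:variance}.
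\end{proof}

By Claim~\ref{location}(a) and the choice of $\varepsilon$, we can assume that $5\varepsilon g\leq\xi$. As $\varphi$ is convex and decreasing, with $\varphi(\xi)=\Lambda$ and $\varphi(\theta)=0$, we have
\begin{align}\label{eq:convex}
\varphi(u)\leq(1-\varepsilon)\Lambda\ \ \text{for }\xi+\varepsilon g\leq u\leq\theta,
\qquad
\varphi(u)\geq(1+\varepsilon)\Lambda\ \ \text{for }0<u\leq\xi-\varepsilon g.
\end{align}

\begin{claim}\label{manyupper}
For large $r$, we have $\pi<\xi+2\varepsilon g$.
\end{claim}

\begin{proof}
Suppose that $\pi\geq\xi+2\varepsilon g$ and take $x$ from Lemma~\ref{upper}. Then $\xi\leq\pi\leq x\leq\theta$, and so $x-\pi\leq g$.

Let $u\in[\xi+\varepsilon g,\xi+2\varepsilon g]$. By Claim~\ref{location}(c),
\[
\frac{\sigma^2}{u(1-u)}\geq\frac{r(1-\theta)}{1-\xi}=\Omega\left(\frac r{\log r}\right).
\]
Combining this with \eqref{eq:Tprime}, \eqref{eq:chernoff}, \eqref{eq:Lambda} and \eqref{eq:convex}, we get
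\[
T'(u)\geq\frac{\sigma^2}{u(1-u)}\cdot\frac{e^{-(1-\varepsilon)\Lambda}}{\sqrt8\,\sigma}=\Omega\left(\frac{(1-\theta)\,r^{\varepsilon/2}}{\log r}\right).
\]
Since $x\geq\xi+2\varepsilon g$, integration gives
\[
T(x)=\Omega\left(\frac{g\,(1-\theta)\,r^{\varepsilon/2}}{\log r}\right).
\]
If $\theta\leq1/2$, then \eqref{eq:upper1} and Claim~\ref{location}(a) imply
\[
x-\pi\geq\pi\left(e^{T(x)/x}-1\right)\geq\frac{\xi}{\theta}\,T(x)=\Omega\left(\frac{g\,r^{\varepsilon/2}}{\log r}\right).
\]
If $\theta>1/2$, then \eqref{eq:upper2} and Claim~\ref{location}(a),(c) imply
\[
x-\pi\geq\frac{\xi^2\,T(x)}{1-\xi}=\Omega\left(\frac{g\,r^{\varepsilon/2}}{\log^2r}\right).
\]
In both cases this contradicts $x-\pi\leq g$ for large $r$.
\end{proof}

\begin{claim}\label{manylower}
We have $\pi\geq\xi-4\varepsilon g-o(g)$.
\end{claim}

\begin{proof}
By Lemma~\ref{lower}, it is enough to find positive integers $M$ and $a$ with
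\begin{align}\label{eq:goal}
\xi-4\varepsilon g\leq\frac aM\leq\theta\qquad\text{and}\qquad\theta\,\big(1-Q(M,a)\big)=o(g).
\end{align}

\medskip\noindent
Case 1: $\sigma\leq\log^3r$.

Set $M=\lceil1/(\varepsilon g)\rceil$ and $a=\lfloor M(\xi-\varepsilon g)\rfloor$. Then $M=O(1/g)$ and $\xi-2\varepsilon g\leq a/M\leq\xi-\varepsilon g$. We take a union bound over the $M$ intervals of length $a$. By \eqref{eq:chernoff}, \eqref{eq:Lambda} and \eqref{eq:convex},
\[
\theta\,\big(1-Q(M,a)\big)\leq\theta Me^{-(1+\varepsilon)\Lambda}
=O\left(\frac{\sigma^3\,r^{-\varepsilon/2}}{r^2g}\right)
=O\big(g\,\sigma\,r^{-\varepsilon/2}\big)=o(g),
\]
where we used $rg=\Omega(\sigma)$ from Claim~\ref{location}(b).

\medskip\noindent
Case 2: $\sigma>\log^3r$.

Here the factor $\sigma$ lost in the previous union bound may be too large, so we compare each interval with one from a sparser family. Set
\[
M=r^3,\qquad a=\lfloor M(\xi-3\varepsilon g)\rfloor\qquad\text{and}\qquad H=\left\lfloor\frac{M\sigma^2}{r\log r}\right\rfloor.
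\]
Since $g=\Omega(1/r)$, the first condition in \eqref{eq:goal} holds for large $r$. Take a uniformly random sequence of length $r$ in $\mathbb Z_M$, and denote by $Y(b,\ell)$ the number of its terms in $\{b,\ldots,b+\ell-1\}$. Consider the following two events.
\begin{itemize}
\item $\mathcal E_1$: \ $Y(iH,a)\geq p-\varepsilon rg$ for some integer $0\leq i<M/H$.
\item $\mathcal E_2$: \ $|Y(b,\ell)-r\ell/M|>\varepsilon rg/2$ for some $b\in\mathbb Z_M$ and $0\leq\ell<H$.
\end{itemize}
Every $b\in\{0,\ldots,M-1\}$ can be written as $b=iH+\ell$ with $0\leq i<M/H$ and $0\leq\ell<H$, and then
\[
Y(b,a)=Y(iH,a)+Y(iH+a,\ell)-Y(iH,\ell).
\]
If neither event occurs, then the right-hand side is less than $p$. Therefore $1-Q(M,a)\leq\PP(\mathcal E_1)+\PP(\mathcal E_2)$.

The binomial variable $Y(iH,a)$ has mean at most $p-(1+3\varepsilon)rg$ and variance at most $\sigma^2+2rg$. By \eqref{eq:bernstein} and Claim~\ref{location}(d), for large $r$,
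\[
\PP\big(Y(iH,a)\geq p-\varepsilon rg\big)\leq2\exp\left(-\frac{(1+2\varepsilon)^2(rg)^2}{(2+o(1))\sigma^2}\right)\leq e^{-(1+\varepsilon)\Lambda}.
\]
There are $O(r\log r/\sigma^2)$ choices for $i$. Hence, by \eqref{eq:Lambda} and Claim~\ref{location}(b),
\[
\theta\,\PP(\mathcal E_1)=O\left(\theta\cdot\frac{r\log r}{\sigma^2}\cdot\frac{\sigma(1-\theta)}r\cdot r^{-\varepsilon/2}\right)
=O\left(\frac\sigma r\,r^{-\varepsilon/2}\log r\right)=o(g).
\]
For $\ell<H$, the variance of $Y(b,\ell)$ is at most $\sigma^2/\log r$, whereas $\varepsilon rg/2=\Omega(\sigma\sqrt{\log r})$. By \eqref{eq:bernstein} and a union bound,
\[
\PP(\mathcal E_2)\leq2M^2\exp\left(-\Omega\left(\min\left\{\log^2r,\ \sigma\sqrt{\log r}\right\}\right)\right)=o(1/r)=o(g).
\]
Thus \eqref{eq:goal} holds in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
As $\varepsilon$ can be arbitrarily small, Claims~\ref{manyupper} and~\ref{manylower} give $\pi=\xi+o(g)$, that is, $\theta-\pi=(1+o(1))(\theta-\xi)$. The remaining two statements follow, because $g=O(\xi)$ by Claim~\ref{location}(a), and $g\leq1-\xi$.
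\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
By Theorem~\ref{many}, we only need to estimate $\xi$.

In (a) we have $\Lambda=(1+o(1))\log r$ and $r\xi\leq p=O(\log r)$. Expanding the second term of $\varphi$ gives
\[
p\log\frac p{r\xi}-p+r\xi=(1+o(1))\log r.
\]
Hence $r\xi/\log r$ tends to the solution $y\in(0,c)$ of $h_c(y)=1$.

In (b) we have $\sigma^2\geq\min\{p,r-p\}/2$, so Claim~\ref{location}(d) applies and $g=(1+o(1))\sigma\sqrt{2\Lambda}/r$.

In (c) and (d), set $t=r-p$ and $z=r(1-\xi)=t+rg$. Then $\Lambda=(2+o(1))\log r$, and $t<z=O(\log r)$ by Claim~\ref{location}(b). Expanding the first term of $\varphi$ gives
\[
z-t-t\log\frac zt=(2+o(1))\log r.
\]
In (c), it follows that $z/\log r$ tends to the solution $y>c$ of $h_c(y)=2$. In (d), we have $t+t\log(z/t)=o(\log r)$, and so $z=(2+o(1))\log r$.
\end{proof}

\section{Further Discussion}\label{sec:discussion}

\subsection{Structure of dense book-free hypergraphs}
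For fixed $p$, the construction behind Theorem~\ref{few} has $\Theta(r^{p/(p-1)})$ classes of equal size, and each neighborhood lies in a single class. Our upper bound does not show that this structure is necessary.

\begin{ques}
Let $p\geq3$ be fixed. Suppose that $G$ is a $p$-scattered $r$-graph, $\mu$ satisfies \eqref{eq:regular}, and $\rho(G,\mu)=(1-o(1))\pi(B_{r,p})$ as $r\to\infty$. Choose $s$ with probability proportional to $\mu(s)d(s)$. Is there a partition of $V(G)$ such that, with probability $1-o(1)$, the set $N(s)$ differs from one of the classes in measure $o(d(s))$?
\end{ques}

\subsection{Small uniformities}
Our results are asymptotic in $r$ and do not give the exact Tur\'an density of any individual book. Lemma~\ref{upper} holds for all $2\leq p<r$, but it is not sharp for small books. It gives
\[
\pi(B_{3,2})\leq\tfrac13e^{-1/3}<0.239\qquad\text{and}\qquad\pi(B_{4,3})\leq\tfrac12e^{-1/4}<0.390,
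\]
while the true values are $2/9$ and $3/8$. To our knowledge, the smallest open cases are the following; it is conjectured that $\pi(B_{5,5})=40/81$, see \cite{BFMP}.

\begin{problem}
Determine $\pi(B_{5,p})$ for $p\in\{3,4,5\}$.
\end{problem}

\end{document}
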